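# Exponential Quenching of Crystal Field Splittings in the Quasiparticle Bands of the $f^n-f^{n+1}$ Anderson Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the quasiparticle f levels of the $f^n-f^{n+1}$ Anderson lattice for arbitrary multiplets, without a slave boson approximation. Consider a Fermi liquid solution of dynamical mean field theory for a shell with no repeated representation, such as $j=5/2$ in hexagonal or cubic symmetry. We prove that, in the Kondo limit, every level which appreciably changes the Fermi surface lies exponentially close to the chemical potential. The splitting of two such levels vanishes faster than any power of the deviation from integer valence, whereas slave boson theory gives a linear law. The exponent obtained is strong enough to exclude the Gutzwiller value. In finite dimensions, we show that the linear law holds as an upper bound.

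---

The f shell of a uranium heavy fermion metal appears in two forms. At high energies it is an ion, with multiplets split by the Coulomb interaction and the crystal field. At low energies, as in UPt$_3$, it supplies several quasiparticle bands to the Fermi surface [1]. These bands are narrower than a typical crystal field splitting, so they can all cross the chemical potential only if correlations remove most of the splitting. The aim of this paper is to prove a bound on what remains. We bound the low energy spectral weight of one ion in an arbitrary bath, show that the bound survives lattice self-consistency, and then use causality to locate the quasiparticle levels.

The quenching was found by Trees, Fedro, and Norman (TFN) [2]. For a single $f^2$ doublet in a slave boson approximation, they obtained
$$\Delta\lambda\simeq\tfrac12\Delta\lambda_0(2-n_f),\tag{1}$$
where $\Delta\lambda_0$ and $\Delta\lambda$ are the bare and renormalized splittings. They proposed that quenching occurs for any $f^n-f^{n+1}$ problem with $n\ne0$. Ikeda and Miyake [3] and Kusunose and Ikeda [4] treated other ground states in similar approximations, and the latter found that the levels entering the $f^2$ ground state collect near the chemical potential. Using rotationally invariant slave bosons [5], Hinokihara [6] found such phases and also a singlet phase without quenching. The exponent of the lattice energy scale has been debated separately. The Gutzwiller approximation enhances the scale exponentially over that of one ion [7]. Numerical dynamical mean field theory (DMFT) [8] indicated a weaker enhancement [9], and large $N$ and local moment calculations leave the exponent unchanged [10]. Mathematical work on the DMFT equations has treated an approximate impurity solver [11]. We know of no earlier bound on the self-consistent levels with the impurity problem treated exactly.

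Each site carries an ion with $N$ orbitals and Hamiltonian
$$H_{ion}=\sum_AE_A|A\rangle\langle A|+\sum_BE_B|B\rangle\langle B|.\tag{2}$$
Here $A$ runs over any set of $f^n$ states, with projector $Q$, and $B$ over any set of $f^{n+1}$ states, with projector $P$. With $X_m=Qf_mP$, the lattice Hamiltonian is
$$H=\sum_jH_{ion,j}+\sum_kc_k^\dagger\epsilon_kc_k+V\sum_k(X_k^\dagger w_kc_k+{\rm H.c.}),\tag{3}$$
where $\epsilon_k$ and $w_k$ are matrices and $w_k$ is bounded. By the TFN bands we mean $w_k=1$ and $\epsilon_k$ diagonal, with bounded densities of states $\rho_m(\epsilon)$.

Energies are measured from the chemical potential, in units of a fixed conduction scale such as the band width. We set
$$E=\min_AE_A-\min_BE_B,\qquad I=V^2/E,\qquad\delta=n+1-n_f,\tag{4}$$
and assume $E\ge1$. The Kondo limit $I\to0$ includes both $V\to0$ and $E\to\infty$. The approach to valence $n$ follows by exchanging particles and holes.

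In DMFT, which describes the limit of infinite coordination, the lattice is replaced by one ion in a bath:
$$H=H_{ion}+\sum_p\epsilon_pc_p^\dagger c_p+V\sum_p(c_p^\dagger Y_p+Y_p^\dagger c_p),\qquad Y_p=\sum_mv^*_{pm}X_m.\tag{5}$$
The bath is specified by
$$\Delta_{mm'}(z)=\sum_p\frac{v_{pm}v^*_{pm'}}{z-\epsilon_p}\equiv\int\frac{d\sigma_{mm'}(\epsilon)}{z-\epsilon}.\tag{6}$$
Let $G(z)$ be the ground state Green's function of the $X_m$, with degenerate ground states mixed in any way. Orbitals without spectral weight are omitted, so that $G$ is invertible. A continuous bath means a limit of finite baths along which $\sigma$ converges weakly and $G$ converges. Define
$${\cal G}^{-1}=G^{-1}+V^2\Delta,\qquad M=V^2{\cal G}.\tag{7}$$

We will need the standard causality property ${\rm Im}\,{\cal G}^{-1}\ge{\rm Im}\,z>0$, which also holds for projected operators. To see this, use the inner product $\langle\{O^\dagger,O'\}\rangle$ on odd operators [12], for which $LO=[O,H]$ is self-adjoint. The $c_p$ are orthonormal and orthogonal to the $X_m$, and $Lc_p=\epsilon_pc_p+VY_p$. Eliminating the $c_p$ shows that ${\cal G}$ is the $X$ block of $(z-L')^{-1}$, where $L'$ is $L$ compressed to their complement. The Gram matrix of the $X_m$ is at most 1, which gives the property. In particular, $\|{\cal G}\|\le1/{\rm Im}\,z$.

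The conduction self-energy is $w_k^\dagger Mw_k$. With
$$\Phi(z,M)=\int_kw_k(z-\epsilon_k-w_k^\dagger Mw_k)^{-1}w_k^\dagger,\tag{8}$$
the self-consistency condition has the equivalent forms
$$V^2G=(1+M\Phi)M,\qquad\Delta=\Phi(1+M\Phi)^{-1}.\tag{9}$$

We assume that the bands are regular at the Fermi energy, in the following sense. Let ${\cal C}$ be the cone ${\rm Im}\,z\ge|{\rm Re}\,z|$, $z\ne0$.

- $\Phi(z,0)$ is bounded on ${\cal C}$, and its spectral density $\rho(\epsilon)$ is continuous at zero.
- $\Phi(z,M)\to\Phi(z,0)$ uniformly on ${\cal C}$ as $M\to0$, for $M$ with ${\rm Im}\,M\le0$ and the symmetry of the solution.

For the TFN bands and diagonal $M$, $\Phi$ is the Hilbert transform of $\rho_m$ at $z-M_m$. Both conditions then hold if $\rho_m$ is Hölder continuous near zero, as a flat density of states is.

The multiplet structure enters the exponent through one number, which we assume is positive:
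$$\Xi=\Big\|\sum_{mm'}\rho_{mm'}(0)X_m^\dagger X_{m'}\Big\|+\Big\|\sum_{mm'}\rho_{mm'}(0)X_{m'}X_m^\dagger\Big\|.\tag{10}$$
For a common density of states $\rho$ per channel, $\sum X_m^\dagger X_m\le n+1$ and $\sum X_mX_m^\dagger\le N-n$, so $\Xi\le(N+1)\rho$. For the $f^1-f^2$ problem with $j=5/2$, $\Xi$ is $7\rho$ if all fifteen $f^2$ states are kept, $5\rho$ for the $J=4$ multiplet, and $3\rho$ for the TFN doublet.

A symmetry block of ${\cal G}$ is of Fermi liquid form if, as $\omega\to0^+$,
$${\cal G}^{-1}(i\omega)=-\Lambda+i\omega Z^{-1}+o(\omega),\tag{11}$$
with $\Lambda$ Hermitian and $Z>0$. The quasiparticle levels are the eigenvalues of $Z^{1/2}\Lambda Z^{1/2}$. If a representation occurs only once in the shell, its block is scalar by Schur's lemma. This is true of every level of $j=5/2$ in hexagonal or cubic symmetry. Then $\lambda_m=Z_m\Lambda_m$ and $Z_m$ are the renormalized level and the factor $z_m^2$ of TFN.

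The results can now be stated. Fix $0<\theta<1$. Constants $C,c$ may depend on $\theta$, the bands, and the operators $X_m$, but not on $V$ or, unless stated, the ionic energies. There is a constant $C_0$ such that, for all sufficiently small $I$, every solution of Eq. 9 obeys
$$\|{\cal G}(z)\|\le\frac{C_0}{E}\quad\text{for }z\in{\cal C},\ |z|\ge\omega_*,\qquad\omega_*\equiv\exp\Big(-\frac{\theta}{\Xi I}\Big).\tag{12}$$
This requires no Fermi liquid assumption. For a scalar block of Fermi liquid form, it gives
$$\boxed{\ |\Lambda_m|\le\frac{E}{2C_0}\quad\Longrightarrow\quad|\lambda_m|\le\omega_*,\qquad Z_m\le\frac{2C_0\,\omega_*}{E}.\ }\tag{13}$$
For a repeated representation with $\|\Lambda\|\le E/2C_0$, all the levels lie within $(Z_{max}/Z_{min})^{1/2}\omega_*$ of zero, where $Z_{max}$ and $Z_{min}$ are the extreme eigenvalues of $Z$.

We call a level active if it meets the condition in Eq. 13. For the TFN bands, the Fermi surface of channel $m$ is $\epsilon_{km}=V^2/\Lambda_m$. A level is therefore active unless it leaves the bare conduction Fermi surface unchanged to within the vanishing energy $2C_0I$.

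Activity can also be read off from the multiplets. Suppose that Luttinger's theorem [13] holds separately in channel $m$ of the TFN bands, as expected when the number of electrons in that representation is conserved. Then the f occupation of an inactive level satisfies
$$\min(n^f_m,\,1-n^f_m)\le CI\ln(1/I).\tag{14}$$
Every level with a fractional occupation is thus active.

To compare with Eq. 1, hold the multiplet splittings fixed, and let the lowest $f^{n+1}$ state hybridize with some empty conduction state. Then, with constants that may depend on these splittings,
$$cV^2/E^2\le\delta\le CV^2/E^2.\tag{15}$$
In the limit taken by TFN, $E\to\infty$ at fixed $V$, the splitting of any two active scalar levels obeys
$$|\Delta\lambda|\le2\omega_*\le2\exp(-c/\sqrt\delta).\tag{16}$$
For $V\to0$ at fixed $E$, the bound is $2\exp(-c/\delta)$.

The last result does not use DMFT. Take the TFN bands, with summable hopping, on a lattice of any dimension, in a translation invariant ground state. In addition to the assumptions for Eq. 15, let $E_A-E_B\ge E/2$ for all $A,B$. If a scalar block of the momentum dependent ${\cal G}_k$ has the form of Eq. 11 with $|\Lambda_{km}|\le cE$, then
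$$Z_{km}\le C\delta,\qquad|\lambda_{km}|\le C\delta\,|\Lambda_{km}|.\tag{17}$$

We turn to the derivations, beginning with one ion in an arbitrary finite bath. Shift $H$ so that its lowest eigenvalue is zero. The product of the lowest $f^{n+1}$ state and the Fermi sea is a trial state with no hybridization energy. It follows that $H_Q=QHQ\ge E$ on the range of $Q$. Define
$$\Delta_\pm(s)=\int_{\pm\epsilon\ge0}e^{-|\epsilon|s}d\sigma,\qquad\alpha(s)=\Big\|\sum\Delta_+(s)_{mm'}X_m^\dagger X_{m'}\Big\|+\Big\|\sum\Delta_-(s)_{mm'}X_{m'}X_m^\dagger\Big\|,\tag{18}$$
$$\kappa(\omega)=\frac{V^2}{E-\omega}\int_0^{1/\omega}\alpha(s)e^{\omega s}ds.\tag{19}$$
Let $W(\omega)$ be the trace of the spectral weight of $G$ in $(-\omega,\omega)$. We claim that if $0<\omega\le E/2$ and $\kappa(\omega)<1$, then
$$W(\omega)\le\frac{CV^2}{E^2}\,\frac{\|\Delta_+(1/\omega)\|+\|\Delta_-(1/\omega)\|}{(1-\kappa)^2}.\tag{20}$$

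Let $\Pi$ project on energies up to $\omega$. Since $W\le2\sum_m\|\Pi X_m\Pi\|^2$, it suffices to bound $\langle\phi|X_m|\psi\rangle$ for unit vectors $\phi,\psi$ in the range of $\Pi$. We use two identities, both obtained by differentiating in the intermediate time:
$$e^{-tH}Q=e^{-tH_Q}Q-V\int_0^tdu\,e^{-(t-u)H}\sum_pY_p^\dagger c_p\,e^{-uH_Q}Q,\tag{21}$$
$$c_pe^{-tH}=e^{-\epsilon_pt}e^{-tH}c_p-V\int_0^tds\,e^{-\epsilon_ps}e^{-sH}Y_pe^{-(t-s)H}.\tag{22}$$
The second is an imaginary time version of the pull-through formula of field theory [14]. The bookkeeping below resembles Haldane's valence histories [15], except that only one fermion line is expanded.

Call $X_{m'}^\dagger e^{-uH_Q}X_m$, placed on a time interval of length $u$, an excursion. Given non-overlapping excursions, multiply them with later times to the left and fill each gap of length $t$ with $e^{-tH}$. Close the product with $\langle\phi|e^{t_+H}$ and $e^{-t_-H}|\psi\rangle$, where $t_-\le0\le t_+$ is a window containing all the operators. The value does not depend on the window. The closing factors cost at most $e^{\omega(t_+-t_-)}$, a gap at most 1, and the interior of an excursion at most $e^{-Eu}$.

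Starting from a lone $X_m$ at time zero, we alternate two operations.

First, a lone $X$ in a gap is completed to an excursion by applying Eq. 21 to the propagator on its left. The first term of Eq. 21 drops out. If there is a later excursion, this term meets the $X$ which opens it, and $XQ=0$. If there is none, it vanishes as $t_+\to\infty$, because $E>\omega$. The new excursion is closed by $-V\sum_pY_p^\dagger c_p$.

Second, this $c_p$ is moved through a time $1/\omega$, toward earlier times if $\epsilon_p>0$ and toward later times otherwise. It anticommutes with $X$ and $X^\dagger$, and it propagates freely inside excursions, since $H_Q$ contains no hybridization. In gaps we use Eq. 22, solved for $e^{-tH}c_p$ when moving to later times. There are two kinds of terms:

- $c_p$ completes the trip, with a factor $e^{-|\epsilon_p|/\omega}$. We then stop.
- After a time $s\le1/\omega$, in a gap, $c_p$ is replaced by a lone $\pm Ve^{-|\epsilon_p|s}Y_p$. We then return to the first operation.

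Consider the terms which stop with $l$ excursions. They carry $V^{2l-1}$, are integrated over $u_1,\dots,u_l$ and $s_1,\dots,s_{l-1}$, and are summed over the directions of the trips. They fit in a window of length $\sum u_i+\sum s_i+1/\omega$. At fixed times and directions, neither the sign nor the order of the factors depends on the bath indices.

Each of the first $l-1$ bath indices occurs in one pair, which is $Y_p^\dagger\cdots Y_p$ if $\epsilon_p>0$ and $Y_p\cdots Y_p^\dagger$ otherwise. Give each member the weight $e^{-|\epsilon_p|s_i/2}$. Regard the right member as a column operator which creates an auxiliary space labeled by $p$, and the left member as its adjoint. All other factors act as the identity on that space. Hence each pair costs at most the squared norm of its column, even when pairs cross. (This device is familiar from operator Khintchine inequalities [16].) Summed over the two directions, the cost is at most $\alpha(s_i)$.

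The last bath index occurs in $\sum_{m'}X_{m'}^\dagger\cdots\big(\sum_pv_{pm'}e^{-|\epsilon_p|/\omega}c_p\big)$, where the bracket has norm at most $\|\Delta_\pm(1/\omega)\|^{1/2}$. Dropping the restriction that excursions do not overlap and integrating, we bound the terms with $l$ excursions by
$$\frac{eNV}{E-\omega}\,\kappa^{\,l-1}\sum_\pm\|\Delta_\pm(1/\omega)\|^{1/2}.\tag{23}$$
The terms which have not yet stopped are $O(\kappa^l)$ by the same estimate. Summing over $l$ proves Eq. 20. The bound passes to a continuous bath, because Eq. 18 uses closed half lines and $W$ an open interval.

The self-consistent bath is not known in advance, so we next estimate $\kappa$ from partial information. Suppose that, for some $\eta\le1$,
$$\|\Delta(z)-\Phi(z,0)\|\le\eta\qquad\text{for }z\in{\cal C},\ |z|\ge\omega_1.\tag{24}$$
For $\omega\ge\omega_1$, we then have $\int\omega\,d\sigma/(\epsilon^2+\omega^2)=-{\rm Im}\,\Delta(i\omega)\le C$. The total mass of $\sigma$ is $\int_kw_kw_k^\dagger$, by Eq. 9 at large $z$. Since $e^{-|x|}\le1/(1+x^2)$,
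$$\|\Delta_\pm(1/\omega)\|\le C\min(\omega,1)\quad(\omega\ge\omega_1),\qquad\alpha(s)\le C.\tag{25}$$
On the edges of ${\cal C}$ with $|z|=r<\omega_1$, one has $|z-\epsilon|\ge c(r/\omega_1)|i\omega_1-\epsilon|$. Subtracting $\Delta(i\omega_1)$ in Eq. 6 therefore gives $\|\Delta(z)\|\le C\omega_1/r$ there. The same estimates hold for the bare bath $\Phi(z,0)$.

For $s\le1/\omega_1$, Cauchy's formula gives
$$\Delta_+(s)-\Delta_+(1/\omega_1)=\frac1{2\pi i}\oint\big(e^{-zs}-e^{-z/\omega_1}\big)\Delta(z)\,dz.\tag{26}$$
The contour surrounds the sector $|\arg z|<\pi/4$, and $\Delta(z^*)=\Delta(z)^\dagger$. On it, the bracket is bounded by $\min(r/\omega_1,\,2e^{-rs/\sqrt2})$. Subtract the same formula for the bare bath. The part $r>\omega_1$ contributes at most $C\eta/s$, and the part $r<\omega_1$ at most $C\omega_1$. Using Eq. 25, and the mirrored sector for $\Delta_-$, we find
$$\Big\|\Delta_\pm(s)-\int_0^\infty\rho(\pm\epsilon)e^{-\epsilon s}d\epsilon\Big\|\le C(\eta/s+\omega_1).\tag{27}$$

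By continuity of $\rho$ at zero, $s$ times the integral tends to $\rho(0)$ as $s\to\infty$. Thus $\alpha(s)\le(\Xi+C\eta)/s+C\omega_1$ for $s_\eta\le s\le1/\omega_1$, where $s_\eta$ depends only on $\eta$ and the bands. In Eq. 19, use $e^{\omega s}\le1+2\omega s$ and $E/(E-\omega)\le1+\min(2\omega,1)$. With $\ln_+=\max(\ln,0)$, the result is
$$\kappa(\omega)\le I\big[(\Xi+C\eta)\ln_+(1/\omega)+C_\eta\big],\qquad\omega_1\le\omega\le E/2,\tag{28}$$
where the coefficient of $\eta$ does not depend on $\eta$.

We can now close the self-consistency loop. Fix $\eta$ so that $\theta(1+C\eta/\Xi)\le(1+\theta)/2$. By regularity and Eq. 9, there is a constant $M_0$ such that $\|M\|\le M_0$ implies both $\|M\Phi\|\le1/2$ and $\|\Delta-\Phi(z,0)\|\le\eta$. Let $\omega_1$ be the smallest number not below $\omega_*$ such that $\|M(z)\|\le M_0$ for all $z\in{\cal C}$ with $|z|\ge\omega_1$. It is finite because $\|M\|\le V^2/{\rm Im}\,z$, and Eq. 24 holds for it.

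For small $I$, Eq. 28 gives $\kappa\le(3+\theta)/4$. Eqs. 20 and 25 then give $W(x)\le C(I/E)\min(x,1)$ for $\omega_1\le x\le E/2$, and $W\le N$ always. For $z\in{\cal C}$ and real $x$, $|z-x|\ge\max(|z|,|x|)/\sqrt2$. So, for $|z|\ge\omega_1$,
$$\|G(z)\|\le\sqrt2\int_{|z|}^\infty\frac{W(x)}{x^2}dx\le\frac CE\big[1+I\ln(1/\omega_*)\big]\le\frac{C'}E.\tag{29}$$
The first form of Eq. 9 yields $\|M\|\le2V^2\|G\|\le2C'I$, which is strictly below $M_0$ for small $I$. If $\omega_1$ exceeded $\omega_*$, continuity of $M$ would allow it to be lowered. Hence $\omega_1=\omega_*$, and Eq. 12 holds with $C_0=2C'$.

To obtain Eq. 13, write the Nevanlinna representation of the causal function ${\cal G}^{-1}$ in the given block, with positive measure $\nu$ and linear coefficient $F\ge0$. Then ${\rm Im}\,{\cal G}^{-1}(i\omega)/\omega=F+\int d\nu/(x^2+\omega^2)$. By Eq. 11 and monotone convergence, $\int d\nu/x^2$ is finite, and
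$${\cal G}^{-1}(z)=-\Lambda+z\Big[F+\int\frac{d\nu(x)}{x(x-z)}\Big],\qquad Z^{-1}=F+\int\frac{d\nu(x)}{x^2}.\tag{30}$$
Since $|x/(x-i\omega)|\le1$, the Cauchy–Schwarz inequality gives $\|Z^{1/2}({\cal G}^{-1}(i\omega)+\Lambda)Z^{1/2}\|\le\omega$ at every $\omega$. Apply ${\cal G}^{-1}(i\omega_*)$ to a unit eigenvector of $Z$ with eigenvalue $Z_{max}$. By Eq. 12,
$$\frac E{C_0}\le\|\Lambda\|+\frac{\omega_*}{\sqrt{Z_{max}Z_{min}}}.\tag{31}$$
If $\|\Lambda\|\le E/2C_0$, then $\sqrt{Z_{max}Z_{min}}\le2C_0\omega_*/E$. The levels are bounded by $Z_{max}\|\Lambda\|$, which proves Eq. 13 and its matrix form.

For Eq. 14, let $n_m^0(\epsilon)$ be the integrated bare density of states and $\Theta$ the step function. The number of occupied quasiparticle states in channel $m$ is $\Theta(-\Lambda_m)+n^0_m(V^2/\Lambda_m)$. For an inactive level, this is $\Theta(-\Lambda_m)+n_m^0(0)+O(I)$. The true conduction occupation obeys
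$$n^c_m-n^0_m(0)=\frac1\pi\int_0^\infty d\omega\,{\rm Re}\big[\Phi_m(i\omega,M)-\Phi_m(i\omega,0)\big].\tag{32}$$
For $\omega>I$, Eq. 12 and the boundedness of $\rho_m$ limit the integrand to $CI\min(\omega^{-1},\omega^{-2})$. For $\omega<I$, each term is at most $C\ln(1/\omega)$, because ${\rm Im}\,M\le0$. The integral is therefore $O(I\ln(1/I))$. Luttinger's theorem equates $n_m^f+n_m^c$ to the quasiparticle count, and Eq. 14 follows.

For Eq. 15, note that $\delta=\langle Q\rangle$. A ground state obeys $H_QQ\psi=-QHP\psi$ with $\|QHP\|\le CV$, which gives the upper bound.

For the lower bound, let $\chi$ be the product of the lowest state $|B\rangle$ and the Fermi sea, and put
$$\chi'=\sum_{\epsilon_p>0}e^{-\epsilon_p}c_p^\dagger Y_p\chi,\qquad h=\sum_{\epsilon_p>0}e^{-\epsilon_p}\|Y_p|B\rangle\|^2.\tag{33}$$
By Eq. 12, Eq. 27 holds with $\eta$ and $\omega_1$ tending to zero with $I$, so $h$ tends to its positive bare value. Measuring energy from that of $\chi$, we have $\|\chi'\|^2\le h$, $\langle\chi'|H|\chi\rangle=Vh$, and $\langle\chi'|H|\chi'\rangle\le CEh$. The trial state $\chi-c(V/E)\chi'$ thus lowers the energy by at least a constant times $V^2/E$. Only the hybridization can supply this gain, and its expectation value is at most $CV\sqrt\delta$ in magnitude. This proves the lower bound. Eq. 16 follows from $I\le CV\sqrt\delta$.

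It remains to derive Eq. 17. On the lattice, ${\cal G}_k$ is the $X_k$ block of $(z-L')^{-1}$, as before. Let $O$ be the normalized Fourier transform of $|A\rangle\langle B|$. Then $L'O=-(E_A-E_B)O+R$, where $R$ is the projected commutator with the hybridization. Before projection, $R$ is a Fourier sum of odd on-site operators of norm at most $CV$. These anticommute on different sites, so $R$ has norm at most $CV$ in our inner product, uniformly in $k$. Now
$$(z-L')^{-1}O=\frac{O+(z-L')^{-1}R}{z+E_A-E_B}.\tag{34}$$
Using this on both sides of the resolvent gives
$$\|{\cal G}_k(i\omega)\|\le C\Big(\frac1E+\frac V{E^2}+\frac{V^2}{E^2\omega}\Big).\tag{35}$$
At $\omega=I$ this is at most $C/E$. Eq. 31 with $I$ in place of $\omega_*$ then gives $Z_{km}\le CV^2/E^2$.

The lower bound in Eq. 15 also holds on the lattice. Apply $\exp[a\sum_m(X_m^\dagger c_m-c_m^\dagger X_m)]$ on every site to the unhybridized ground state. The energy per site changes by $-2aV\sum_m(1-n_m^0(0))\|X_m|B\rangle\|^2+O(a^2E)$. Taking $a=cV/E$ again gains a constant times $V^2/E$, so $\delta\ge cV^2/E^2$. This completes Eq. 17.

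Eqs. 13 and 16 are the central results. They replace Eq. 1 by a bound with an essential singularity at integer valence. The linear law arises because slave boson theory omits virtual valence fluctuations, which makes $\delta$ exponentially small along with the levels. The true $\delta$ is only algebraically small.

As an example, take the $\pm3/2$ and $\pm5/2$ doublets used by TFN. With only the states $|4,\pm4\rangle$, the sign of $J_z$ is conserved on each ion, so we restore spin flips by adding the third member of the pseudospin triplet. The number of electrons in each doublet is conserved, and $n^f_m=\frac12-O(\delta)$ in an unpolarized solution. By Eq. 14, both levels are active in any such Fermi liquid obeying Luttinger's theorem. Their splitting is then at most $2\exp[-2\theta/(7\rho I)]$, whatever the bare splitting.

The exponent is close to the best possible. For degenerate multiplets we obtain $\exp[-\theta/((N+1)\rho I)]$, while the accepted single ion Kondo scale is $\exp[-1/(N\rho I)]$ [17]. If the lattice has the single ion exponent, as found in Ref. 10, ours can be improved by at most a factor $(N+1)/N$.

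The bound is also strong enough to test the Gutzwiller approximation. For fifteen degenerate $f^2$ states, that approximation gives $Z=5\delta/4$ near $n_f=2$. Its stationarity condition $E+\frac{15}2\rho V^2\ln\lambda\simeq0$ gives an active level with $\lambda\sim\exp[-2/(15\rho I)]$. Since $2/15<1/7$, this violates Eq. 13 for $\theta>14/15$. The enhancement of Ref. 7, with coefficient $(N-1)/N^2<1/(N+1)$ for $n=0$, is excluded in the same way for every finite $N\ge2$. We do not decide whether the weaker enhancement of Ref. 9 survives as $I\to0$.

Several limitations should be noted. We have not shown that a Fermi liquid solution exists for a given ion, and Luttinger's theorem is an assumption in Eq. 14. Some activity condition is to be expected, since empty excited levels in the $f^0-f^1$ problem and the levels in the singlet phase of Ref. 6 are not quenched. Our bound is uniform in $\Delta\lambda_0$ but not proportional to it, so it says little when $\Delta\lambda_0$ is itself below $\omega_*$. Finally, the exponential bound relies on a local self-energy. In finite dimensions, where intersite exchange supplies an algebraically small scale, we have proved only Eq. 17.

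To conclude, crystal field quenching does not depend on the slave boson approximation or on a special choice of multiplets. In DMFT, a level fixed by symmetry either leaves the Fermi surface essentially unchanged or lies exponentially close to the chemical potential. This constrains any quasiparticle description of metals such as UPt$_3$, where several f levels take part in the Fermi surface.

---

[1] L. Taillefer and G. G. Lonzarich, Phys. Rev. Lett. **60**, 1570 (1988).

[2] B. R. Trees, A. J. Fedro, and M. R. Norman, Phys. Rev. B **51**, 6167 (1995); cond-mat/9411087.

[3] H. Ikeda and K. Miyake, J. Phys. Soc. Jpn. **66**, 3714 (1997).

[4] H. Kusunose and H. Ikeda, cond-mat/0409410.

[5] F. Lechermann, A. Georges, G. Kotliar, and O. Parcollet, Phys. Rev. B **76**, 155102 (2007).

[6] T. Hinokihara, arXiv:1805.03087.

[7] T. M. Rice and K. Ueda, Phys. Rev. Lett. **55**, 995 (1985).

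[8] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[9] Th. Pruschke, R. Bulla, and M. Jarrell, cond-mat/0001357.

[10] S. Burdin, A. Georges, and D. R. Grempel, cond-mat/0004043; N. S. Vidhyadhiraja and D. E. Logan, cond-mat/0406009.

[11] É. Cancès, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.

[12] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[13] J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

[14] V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).

[15] F. D. M. Haldane, J. Phys. C **11**, 5015 (1978).

[16] A. Buchholz, Math. Ann. **319**, 1 (2001).

[17] A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge University Press, 1993).
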